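\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hh}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius nonclassical curves]{Frobenius nonclassicality with respect to conics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nondiagonal ternary quadratic form over a finite field $\fq$ of characteristic $p>7$. Arakelian and Borges determined when a smooth curve $G(X^n,Y^n,Z^n)=0$ is $\fq$-Frobenius nonclassical with respect to conics. We give a short proof of their theorem, based on the Wronskian criterion and on B\'ezout's theorem over the subfield of $p$-th powers of the function field. The proof also covers their result for forms of arbitrary degree. An example shows that the theorem fails for $p=7$.
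\end{abstract}

\maketitle

\section{Introduction}

Let $\xx$ be a smooth plane curve of degree $d$ over the field $\fq$ of order $q=p^h$. For $1\le s<d$, the curves of degree $s$ cut out on $\xx$ a linear series $\D_s$ of dimension $M=s(s+3)/2$. The method of St\"ohr and Voloch \cite{SV} gives
\begin{equation}\label{bound}
\#\xx(\fq)\le \frac{d(d-3)(M-1)}{2}+\frac{sd(q+M)}{M},
\end{equation}
provided that $\xx$ is $\fq$-Frobenius classical with respect to $\D_s$. This is often sharper than the Hasse--Weil bound. To apply it to a family of curves, one has to find the Frobenius nonclassical members of the family.

Garcia and Voloch \cite{GV1,GV2} studied this problem for Fermat curves and $s\le 2$. Arakelian and Borges \cite{AB} then considered the smooth curves
\begin{equation}\label{curve}
\xx:\ G(X^n,Y^n,Z^n)=0,
\end{equation}
where $n\ge2$ and $G$ is a form of degree $s$ over $\fq$. They found Frobenius nonclassical curves of this type for every $s$ \cite[Theorem 3.3 and Corollary 3.4]{AB}. Their main theorem \cite[Theorem 4.6]{AB} lists all of them when $s=2$, $p>7$, $n>2$ and $G$ is not diagonal. Their method was later applied to other families in \cite{AB2} and \cite{AR}.

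We give a short proof of these results. Let $L$ be the field of $p$-th powers in the function field of $\xx$. For $p>M$, Frobenius nonclassicality means that some curve of degree $s$ \emph{defined over $L$} contains both the generic point of $\xx$ and its Frobenius image. The generic point has degree $p$ over $L$, so B\'ezout's theorem leaves little room for such curves.

Most of the work in \cite{AB} concerns the case $s=2$, $p\mid 2n-1$. There the equation of $\xx$ is squared twice, and the irreducibility of the resulting three-parameter family of quartics is studied in an appendix. A $5\times5$ determinant is then expanded and factored, and a theorem of Fried and MacRae \cite{FM} is applied to the factors. We instead pull the unknown conic over $L$ back by the squaring map. The pullback is a quartic divisible by all the forms $G(\pm X,\pm Y,Z)$. This determines the shape of $G$ and the conic at once, and replaces all of those steps. Working over $L$ also removes the need for Pardini's theorem \cite{Pa}, for the $p$-adic properties of order sequences, and for the inequality on intersection numbers in \cite[Lemma 3.1]{AB}.

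Several ingredients come from earlier work, and we prove them in the form needed here. The link between nonclassicality and linear dependence over $L$ is due to Garcia and Voloch \cite[Theorem 1]{GV1}; see \cite[Section 3]{AS} for its use in constructing Frobenius nonclassical curves. From \cite{AB} we keep the idea of comparing auxiliary curves by B\'ezout's theorem (see also \cite[Lemma 3.4]{AB2}), the smoothness argument behind Lemmas \ref{smooth} and \ref{power}, and the inflection point and two quartics in Lemma \ref{residues}. The form $R$ in \eqref{R} is implicit in \cite[Lemma 4.10]{AB}, and factorizations like \eqref{split} occur in \cite[Lemma 4.13]{AB} and \cite[Section 3]{AR}.

Section 2 contains the definitions and two general lemmas. Section 3 deals with arbitrary $s$. Section 4 treats $s=2$ and proves the main result, Theorem \ref{main}.

\medskip
\noindent\textbf{Notation}
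\begin{itemize}
\item $\kk$ is an algebraic closure of $\fq$, and $\Phi_q$ is the $\fq$-Frobenius map.
\item $E=\kk(x,y)$ is the function field of $\xx$, with $x=X/Z$ and $y=Y/Z$, and $L=E^p$. The valuation at $P\in\xx$ is $v_P$.
\item $T=(X,Y,Z)$, and $\xi=(x,y,1)$ is the generic point of $\xx$.
\item Products and powers of triples are taken coordinatewise. For instance, $\xi^mT^k=(x^mX^k,y^mY^k,Z^k)$.
\item For $A\in\kk[T]$, the polynomial $A^{(v)}$ is obtained by raising the coefficients of $A$ to the power $p^v$.
\end{itemize}

\section{Preliminaries}

We begin with the definitions from \cite[Sections 1 and 2]{SV}. Let $f_0=1,f_1,\ldots,f_M$ be the monomials of degree at most $s$ in $x,y$, and let $D^{(i)}$ be the Hasse derivatives with respect to a separating variable $t$. The orders $\epsilon_0<\cdots<\epsilon_M$ of $\D_s$ form the lexicographically least sequence with $\det(D^{(\epsilon_i)}f_j)\ne0$. At all but finitely many $P\in\xx$, they are the intersection multiplicities of $\xx$ with the curves of degree $s$. At every $P$, the largest multiplicity is attained by a single curve, the osculating curve $\hh_P^s$.

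With respect to $\D_s$, the curve $\xx$ is \emph{nonclassical} if $\det(D^{(i)}f_j)_{0\le i,j\le M}=0$, and \emph{$\fq$-Frobenius nonclassical} if
\begin{equation}\label{det}
\begin{vmatrix}
f_0^q&\cdots&f_M^q\\
D^{(0)}f_0&\cdots&D^{(0)}f_M\\
\vdots&&\vdots\\
D^{(M-1)}f_0&\cdots&D^{(M-1)}f_M
\end{vmatrix}=0.
\end{equation}
Both properties are preserved by projectivities defined over $\fq$.

Put $\partial=d/dt$. Then $\ker\partial=L\supset\kk$, $[E:L]=p$, and $D^{(i)}=\partial^i/i!$ for $i<p$. The classical Wronskian criterion says that $g_1,\ldots,g_m\in E$ are linearly dependent over $L$ if and only if $W(g_1,\ldots,g_m):=\det(\partial^{i-1}g_j)$ vanishes. For the nontrivial direction, take $r$ least with $W(g_1,\ldots,g_r)=0$. There are $c_j\in E$, with $c_r=1$, such that $\sum_{j\le r}c_j\partial^ig_j=0$ for $i<r$. Differentiation gives $\sum_{j<r}(\partial c_j)\partial^ig_j=0$ for $i<r-1$, so every $\partial c_j$ is zero by the choice of $r$.

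By a \emph{relation} we mean a nonzero form $H\in L[T]$ with $H(\xi)=0$.

\begin{lem}\label{criterion}
Let $p>M$. With respect to $\D_s$, the curve $\xx$ is nonclassical if and only if there is a relation of degree $s$. It is $\fq$-Frobenius nonclassical if and only if some relation of degree $s$ vanishes at $\xi^q$.
\end{lem}

\begin{proof}
The first claim is the Wronskian criterion. In \eqref{det}, subtract the first row from the second and expand along the first column. As $\partial(f_j^q)=0$, the result is a nonzero constant times $W(f_1-f_1^q,\ldots,f_M-f_M^q)$. So \eqref{det} holds if and only if $\sum_{j\ge1}c_jf_j=\sum_{j\ge1}c_jf_j^q$ for some $c_j\in L$, not all zero. The right side lies in $L$. Calling it $-c_0$, we obtain the equivalent condition $\sum_{j\ge0}c_jf_j=\sum_{j\ge0}c_jf_j^q=0$.
\end{proof}

\begin{lem}\label{bezout}
Let $A,B\in L[T]$ be nonzero forms vanishing at $\xi^k$, where $p\nmid k$. If $A$ is irreducible and $\deg A\cdot\deg B<p$, then $A$ divides $B$.
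\end{lem}

\begin{proof}
Otherwise $A$ and $B$ are coprime, and by B\'ezout's theorem the $L$-algebra $L[X,Y]/(A(X,Y,1),B(X,Y,1))$ has dimension at most $\deg A\cdot\deg B$. But it maps onto $L[x^k,y^k]=L[x,y]=E$, which has dimension $p$.
\end{proof}

\section{$\fq$-Frobenius nonclassical curves}

From now on $\xx$ is the smooth curve \eqref{curve}, so that $G(\xi^n)=0$. We have $p\nmid n$, since otherwise $G(T^n)$ would be a $p$-th power.

\begin{lem}\label{smooth}
The system
\begin{equation}\label{system}
G=XG_X=YG_Y=ZG_Z=0
\end{equation}
has no solution in $\mathbb{P}^2(\kk)$. If $k\ge1$ is prime to $p$ and $\lambda\in(L^*)^3$, then $G(\lambda T^k)$ is absolutely irreducible.
\end{lem}

\begin{proof}
The $X$-derivative of $G(T^k)$ is $kX^{k-1}G_X(T^k)$, and similarly for $Y$ and $Z$. Hence, if $Q$ is a singular point of $G(T^k)=0$, then $Q^k$ solves \eqref{system}, and the converse holds when $k\ge2$. Taking $k=n$, we see that \eqref{system} has no solution. So each curve $G(T^k)=0$ with $p\nmid k$ is smooth, and therefore absolutely irreducible. Over an algebraic closure of $L$, a scaling of the variables turns $G(T^k)$ into $G(\lambda T^k)$.
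\end{proof}

\begin{lem}\label{power}
Let $N\ge1$ and $\lambda\in(\kk^*)^3$. Then $G(\lambda\xi^N)=0$ if and only if, for some $v\ge0$, we have $N=np^v$ and $G(\lambda T)$ is proportional to $G^{(v)}$.
\end{lem}

\begin{proof}
Write $N=kp^v$ with $p\nmid k$. The forms in $\kk[T]$ that vanish at $\xi$ are those divisible by $G(T^n)$. The map $A\mapsto A^{(v)}$ is an automorphism of $\kk[T]$, and $A^{(v)}(\xi^{p^v})=A(\xi)^{p^v}$. So the forms that vanish at $\xi^{p^v}$ are those divisible by $G^{(v)}(T^n)$. As $G(\lambda T^k)$ is irreducible, it vanishes at $\xi^{p^v}$ if and only if it is proportional to $G^{(v)}(T^n)$.
\end{proof}

The next theorem contains \cite[Theorem 3.3 and Corollary 3.4]{AB}.

\begin{thm}\label{general}
Suppose that $p\mid n-1$ and $p>\max\{s^2,M\}$. Then $\xx$ is nonclassical with respect to $\D_s$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\xx$ is $\fq$-Frobenius nonclassical with respect to $\D_s$;
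\item[(b)] $n=\frac{q-1}{p^v-1}$ for a proper divisor $v$ of $h$, and $\xx$ is defined over $\F_{p^v}$;
\item[(c)] $\Phi_q(P)\in\hh_P^s$ for infinitely many $P\in\xx$.
\end{enumerate}
\end{thm}

\begin{proof}
The form $G(\xi^{n-1}T)$ is a relation of degree $s$. It is irreducible by Lemma \ref{smooth}, so by Lemma \ref{bezout} it is the only one, up to a factor in $L^*$. By Lemma \ref{criterion}, $\xx$ is nonclassical, and (a) is equivalent to
\begin{equation}\label{vanish}
G(\xi^{n-1+q})=0.
\end{equation}
By Lemma \ref{power}, this means that $n(p^v-1)=q-1$ and $G$ is proportional to $G^{(v)}$, for some $v$. That is (b), since the equation forces $v\mid h$ and $v<h$.

It remains to treat (c), which is not used later. By the uniqueness of the relation, some $M$ of the $f_j$ have a nonzero Wronskian, so $\epsilon_{M-1}=M-1$. Thus, for all but finitely many $P=(a,b,1)\in\xx$, we have $ab\ne0$ and $\hh_P^s$ is the only curve of degree $s$ meeting $\xx$ at $P$ with multiplicity at least $M$. The coefficients of $G(P^{n-1}T)-G(\xi^{n-1}T)$ are $p$-th powers vanishing at $P$. Setting $T=\xi$ gives $v_P(G(P^{n-1}\xi))\ge p>M$, so $\hh_P^s$ is the curve $G(P^{n-1}T)=0$. It contains $\Phi_q(P)$ if and only if the function $G(\xi^{n-1+q})$ vanishes at $P$. Hence (c) is also equivalent to \eqref{vanish}.
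\end{proof}

\section{The case $s=2$}

In this section $\xx$ is the curve $G(T^n)=0$, where
$$G=a_1X^2+a_2XY+a_3Y^2+a_4XZ+a_5YZ+a_6Z^2\in\fq[T].$$
Our hypotheses are those of \cite[Theorems 4.5 and 4.6]{AB}, except that $n=2$ is allowed:
\begin{enumerate}
\item[(4.i)] $p>7$;
\item[(4.ii)] $n\ge2$ and $\xx$ is smooth;
\item[(4.iii)] $(a_2,a_4,a_5)\ne(0,0,0)$.
\end{enumerate}
Note that $a_1a_3a_6\ne0$, because no vertex of the coordinate triangle solves \eqref{system}. By (4.i), Lemma \ref{bezout} applies to a conic and a quartic.

\begin{thm}[Arakelian--Borges]\label{nonclassical}
Nonclassicality of $\xx$ with respect to $\D_2$ occurs in precisely two cases:
\begin{enumerate}
\item[(1)] $p\mid n-1$;
\item[(2)] $p\mid 2n-1$ and exactly one of $a_2,a_4,a_5$ is nonzero.
\end{enumerate}
\end{thm}

\begin{thm}[Arakelian--Borges]\label{main}
For $\xx$ to be $\fq$-Frobenius nonclassical with respect to $\D_2$, it is necessary and sufficient that, for some proper divisor $v$ of $h$, either
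\begin{enumerate}
\item[(1)] $n=\frac{q-1}{p^v-1}$ (so $p\mid n-1$) and $\xx$ is defined over $\F_{p^v}$; or
\item[(2)] $n=\frac{q-1}{2(p^v-1)}$ (so $p\mid 2n-1$), exactly one of $a_2,a_4,a_5$ is nonzero, and $\xx$ is defined over $\F_{p^v}$ after an $\fq$-scaling of the coordinates.
\end{enumerate}
\end{thm}

Both theorems follow from Theorem \ref{general} and two lemmas.

\begin{lem}\label{residues}
If there is a quadratic relation, then $p\mid(n-1)(2n-1)$.
\end{lem}

\begin{proof}
After permuting the coordinates, we may assume $a_2\ne0$. Put $g(X)=G(X,0,1)$, so that
\begin{equation}\label{local}
g(x^n)=-y^n(a_2x^n+a_5+a_3y^n).
\end{equation}
The two roots of $g$ are nonzero. They are distinct, since by Euler's identity a double root would give a solution of \eqref{system}. So we can choose $u\in\kk^*$ with $g(u^n)=0$ and $a_2u^n+a_5\ne0$, and $u$ is a simple root of $g(X^n)$. At $P=(u:0:1)$, equation \eqref{local} gives $v_P(x-u)=nv_P(y)$. As $P$ is a smooth point, $v_P(y)=1$. Thus
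$$1,\quad y,\quad y^2,\quad x-u,\quad (x-u)y,\quad (x-u)^2$$
have valuations $0,1,2,n,n+1,2n$. These functions are linearly dependent over $L$, and $v_P(L^*)=p\mathbb{Z}$, so two of the six valuations are congruent modulo $p$. Since $p\nmid 2n$, it follows that
$$p\mid(n-1)(2n-1)(n-2)(n+1).$$

There is no irreducible quartic relation, because by Lemma \ref{bezout} it would divide the quadratic one. If $p\mid n-2$, then $G(\xi^{n-2}T^2)$ is such a relation, by Lemma \ref{smooth}. If $p\mid n+1$, then so is $A=(XYZ)^2G(\xi^{n+1}T^{-1})$. Indeed, $G(\xi^{n+1}T)$ is irreducible and $T\mapsto T^{-1}$ is an automorphism of $L[X^{\pm1},Y^{\pm1},Z^{\pm1}]$, so $A$ is irreducible up to a monomial factor. It has no such factor, because it contains the monomials $Y^2Z^2$, $X^2Z^2$ and $X^2Y^2$. Hence $p\nmid(n-2)(n+1)$.
\end{proof}

\begin{lem}\label{half}
Theorems \ref{nonclassical} and \ref{main} hold when $p\mid 2n-1$.
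\end{lem}

\begin{proof}
Here $p\nmid n-1$, so only case (2) of each theorem can occur. Let $H$ be a quadratic relation. The quartic
$$B(T)=H(\xi^{1-2n}T^2)\in L[T]$$
vanishes at $\xi^n$, and so does $G$. By Lemma \ref{bezout}, $G$ divides $B$. Since $B$ is even in each variable,
\begin{equation}\label{signs}
G(\pm X,\pm Y,Z)\ \text{ divides }\ B\quad\text{for all four choices of signs.}
\end{equation}
These four quadratic forms are irreducible and $\deg B=4$, so two of them are proportional. Having the same term $a_1X^2$, those two are equal. But any two choices of signs give opposite signs to exactly two of $XY$, $XZ$, $YZ$. Thus two of $a_2,a_4,a_5$ vanish.

By Lemma \ref{criterion}, we are left with the case where exactly one of $a_2,a_4,a_5$ is nonzero. After permuting the coordinates and dividing $G$ by a constant, we may assume $a_2\ne0$, $a_4=a_5=0$ and $a_6=1$. Then
\begin{equation}\label{R}
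\begin{gathered}
G(X,Y,Z)\,G(-X,Y,Z)=R(T^2),\\
\text{where }\ R=(a_1X+a_3Y+Z)^2-a_2^2XY.
\end{gathered}
\end{equation}
So $R(\xi^{2n-1}T)$ is a quadratic relation, which proves Theorem \ref{nonclassical} for $p\mid 2n-1$. It is the only one up to a factor in $L^*$: the two factors in \eqref{R} are not proportional, so \eqref{signs} forces $B$ to be proportional to $R(T^2)$.

Put $N=n+(q-1)/2$. The value of this relation at $\xi^q$ is
\begin{equation}\label{split}
R(\xi^{2N})=G(x^N,y^N,1)\,G(-x^N,y^N,1).
\end{equation}
By Lemmas \ref{criterion} and \ref{power}, $\xx$ is therefore $\fq$-Frobenius nonclassical if and only if, for some $v$,
\begin{equation}\label{coefficients}
2n(p^v-1)=q-1,\qquad a_1^{p^v}=a_1,\qquad a_3^{p^v}=a_3,\qquad a_2^{p^v}=\pm a_2.
\end{equation}

It remains to compare this with condition (2) of Theorem \ref{main}. Assume \eqref{coefficients}. Then $v$ is a proper divisor of $h$. If the sign is $+$, then $\xx$ is defined over $\F_{p^v}$. If it is $-$, take a nonsquare $c\in\fq$. Then $(c^n)^{p^v-1}=-1$, so the scaling $X\mapsto cX$ produces coefficients $a_1c^{2n}$, $a_2c^n$, $a_3$ in $\F_{p^v}$. Conversely, if (2) holds, then \eqref{coefficients} holds after an $\fq$-scaling, and such a scaling preserves $\fq$-Frobenius nonclassicality.
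\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{nonclassical} and \ref{main}}]
If $p\mid n-1$, apply Theorem \ref{general} with $s=2$. If $p\mid 2n-1$, apply Lemma \ref{half}. Otherwise none of the listed conditions holds, and Lemmas \ref{residues} and \ref{criterion} show that $\xx$ is both classical and $\fq$-Frobenius classical with respect to $\D_2$.
\end{proof}

\begin{rem}
Both theorems fail for $p=7$. Let $q$ be a power of $49$, and put $k=(q-1)/48$, $n=2k$ and $G=X^2+6XY+Y^2+Z^2$. Then $k\equiv1$ and $n\equiv2\pmod 7$, so $7\nmid(n-1)(2n-1)$. The system \eqref{system} has no solution, so $\xx$ is smooth. The functions $\alpha=x^k+y^k$ and $\beta=x^k-y^k$ satisfy $\alpha^4+\beta^4=-2$. Hence $S(\alpha^8,\beta^8,4)=0$ for $S=(X+Y-Z)^2-4XY$, and
$$H=S\big(\alpha^7(x^{k-1}X+y^{k-1}Y),\ \beta^7(x^{k-1}X-y^{k-1}Y),\ 4Z\big)$$
is a quadratic relation. Since $k-1+q=49k$, we have $H(\xi^q)=S(\alpha^8,\beta^8,4)^7=0$. By Lemma \ref{criterion}, $\xx$ is nonclassical and $\fq$-Frobenius nonclassical with respect to $\D_2$. For $q=49$ this is one of the Fermat curves of \cite[Theorem 3]{GV2} in different coordinates. Larger $q$ give examples with $n>2$.
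\end{rem}

\begin{thebibliography}{9}

\bibitem{AB} N. Arakelian and H. Borges,
\emph{Frobenius nonclassicality with respect to linear systems of curves of arbitrary degree},
Acta Arith. 167 (2015), 43--66. Statements are numbered as in arXiv:1409.8549.

\bibitem{AB2} N. Arakelian and H. Borges,
\emph{Frobenius nonclassicality of Fermat curves with respect to cubics},
Israel J. Math. 218 (2017), 273--297.

\bibitem{AR} N. Arakelian and L.A.M. Rodrigues,
\emph{Frobenius nonclassicality of generalized Fermat curves with respect to conics},
preprint (2026), arXiv:2604.05092.

\bibitem{AS} N. Arakelian and P. Speziali,
\emph{Curves on Frobenius nonclassical loci of hypersurfaces},
preprint (2025), arXiv:2512.08874.

\bibitem{FM} M.D. Fried and R.E. MacRae,
\emph{On curves with separated variables},
Math. Ann. 180 (1969), 220--226.

\bibitem{GV1} A. Garcia and J.F. Voloch,
\emph{Wronskians and linear independence in fields of prime characteristic},
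Manuscripta Math. 59 (1987), 457--469.

\bibitem{GV2} A. Garcia and J.F. Voloch,
\emph{Fermat curves over finite fields},
J. Number Theory 30 (1988), 345--356.

\bibitem{Pa} R. Pardini,
\emph{Some remarks on plane curves over fields of finite characteristic},
Compositio Math. 60 (1986), 3--17.

\bibitem{SV} K.O. St\"ohr and J.F. Voloch,
\emph{Weierstrass points and curves over finite fields},
Proc. London Math. Soc. (3) 52 (1986), 1--19.

\end{thebibliography}

\end{document}
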